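\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\Perf}[1][g]{\mathcal A_{#1}^{\operatorname{Perf}}}
\newcommand{\st}{\operatorname{stable}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

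\begin{document}
\title[Stable Chow groups over $\cA_g$]{Stable Chow groups of the universal abelian variety and of the perfect cone compactification of $\cA_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove analogues for Chow groups of two parts of Borel's stability theorem: the vanishing for non-trivial coefficients and the independence of the level. Over $\CC$, every rational cycle class on a fiber power of the universal abelian variety of dimension $g+1$, with any level structure, restricts in dimension $g$ to a polynomial in the theta and Poincar\'e divisors, whose coefficients are Hecke invariant classes on $\cA_g$. No bound on the codimension is needed. We deduce that the stable Chow rings of these fiber powers, defined as inverse limits, are polynomial rings over the stable Chow ring of $\cA_g$. We also compute the stable Chow groups of the perfect cone compactification in terms of that ring.
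\end{abstract}
\maketitle

\section{Introduction}

Borel's stability theorem \cite{borel} makes three assertions about the rational cohomology, in a fixed degree and for $g$ large, of the moduli space $\cA_g$ of complex principally polarized abelian varieties (ppav). The cohomology with coefficients in a non-trivial irreducible symplectic local system vanishes. The cohomology does not change on passing to a level cover $\cA_g(N)$. Finally, the cohomology of $\cA_g$ is freely generated by the odd $\lambda$-classes.

Grushevsky, Hulek and Tommasi \cite{ght} used this to study the fiber powers $\cX_g^n$ of the universal family. Let $P_{ij}$, for $1\le i,j\le n$, be the pullback of the Poincar\'e class by the $i$th and $j$th projections, so that $P_{ii}$ is twice the theta class on the $i$th factor. They showed that the stable cohomology of $\cX_g^n$ is a polynomial ring in the $P_{ij}$ over that of $\cA_g$. From this they deduced that the homology of the perfect cone compactification $\Perf$ stabilizes near the top degree, and that it is algebraic there.

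Since all these classes are algebraic, one would like to have the same results modulo rational equivalence. The question of the stable Chow groups of $\Perf$ was raised, together with that of its stable homology, in \cite[Open Problem 5]{survey}. In codimension one the Picard group of the universal family is known, by work of Fringuelli and Pirisi \cite{fp}. In higher codimension Borel's analytic method gives no information on homologically trivial cycles, and we know of no earlier results on stable Chow groups.

Our purpose is to prove the analogues for Chow groups of the first two of Borel's assertions. We work over $\CC$, and all Chow groups have rational coefficients. For an elliptic curve $E$, pulling back along
$$
\iota_E:\cX_g^n\to\cX_{g+1}^n,\qquad (A;x_1,\dots,x_n)\mapsto\bigl(A\times E;(x_1,0),\dots,(x_n,0)\bigr)
$$
gives a homomorphism $\rho$ of Chow rings which does not depend on $E$. With a level structure we define $\rho$ by letting $E$ tend to a cusp, see Section \ref{sec:boundary}. We call a class on $\cA_g$ \emph{Hecke invariant} if it is fixed by the action of $\Sp(2g,\QQ)$ on $\varinjlim_N\CH^*(\cA_g(N))$.

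\begin{thm}[Main theorem]\label{thm:main}
Let $g\ge1$, $n\ge0$ and $N\ge1$. Every class in the image of
$$
\rho:\CH^*(\cX_{g+1}^n(N))\longrightarrow\CH^*(\cX_g^n(N))
$$
is a polynomial in the $P_{ij}$ whose coefficients are pulled back from Hecke invariant classes in $\CH^*(\cA_g)$.
\end{thm}

There is no stable range in this statement: one restriction suffices, in every codimension. The restriction cannot be omitted. For example, $\CH^*(\cA_1)=\QQ$, while $\CH^1(\cA_1(N))\ne0$ for $N\ge6$, and $\CH^{11}(\cX_1^{10})\neq0$ because of the holomorphic form given by the cusp form of weight $12$. The theorem says that no non-zero class in these two groups extends to genus two.

We define the \emph{stable Chow groups} as the inverse limits
$$
\CH^k_{\st}(\cX^n(N))=\varprojlim_g\CH^k(\cX^n_g(N)),\qquad S^k=\varprojlim_g\CH^k(\cA_g).
$$
Thus $S^*=\bigoplus_kS^k$ is the stable Chow ring of $\cA_g$.

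\begin{thm}\label{thm:stable}
For all $n\ge0$ and $N\ge1$ the ring $\CH^*_{\st}(\cX^n(N))$ is the polynomial ring over $S^*$ on the classes $P_{ij}$ with $i\le j$. In particular it is independent of $N$.
\end{thm}

The main theorem also has consequences which do not involve the Chow ring of $\cA_g$. The first is a Franchetta-type property in all codimensions, and the second concerns zero-cycles.

\begin{cor}\label{cor:fiber}
Let $A$ be a ppav of dimension $g$.
\begin{enumerate}
\item[(i)] The restriction of any class in $\CH^*(\cX_{g+1}^n)$ to $A^n\subset(A\times E)^n$ is a polynomial in the $P_{ij}$ with rational coefficients. It vanishes if its cohomology class vanishes.
\item[(ii)] Let $W$ be a smooth projective compactification of $\cX^n_{g+1}(N)$, with $N\ge3$. For $p=(A;x_1,\dots,x_n)\in\cX^n_g(N)$, let $p_\infty\in W$ be the limit of $\iota_E(p)$ as $E$ tends to a cusp. Then $[p_\infty]\in\CH_0(W)$ depends only on the $\Sp(2g,\QQ)$-orbit of a period matrix of $A$.
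\end{enumerate}
\end{cor}

We now turn to the perfect cone compactification. It is singular, and $\CH^k(\Perf)$ denotes the group of cycle classes of codimension $k$. The map $\iota_E$ extends to a transversal map $\Perf\to\Perf[g+1]$, so there are Gysin homomorphisms, and $\CH^k_{\st}(\Perf[])$ is the inverse limit along them. Let $\sigma$ run through the equivalence classes of perfect cones of all ranks, including the zero cone. If $\sigma$ has rank $r$, let $G(\sigma)$ be its stabilizer in $\GL(r,\ZZ)$. Let $\Lambda_\sigma^d$ be the space of homogeneous rational polynomials of degree $d$ on the span of $\sigma$, and put
$$
C^k=\bigoplus_{\dim\sigma\le k}\bigl(\Lambda_\sigma^{k-\dim\sigma}\bigr)^{G(\sigma)}.
$$
This space is finite-dimensional. By \cite{ght}, the stable homology of $\Perf$, graded by complex codimension, is $\QQ[\lambda_1,\lambda_3,\dots]\otimes C^*$.

\begin{thm}\label{thm:perf}
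There is an isomorphism of graded vector spaces
$$
\CH^*_{\st}(\Perf[])\cong S^*\otimes C^*.
$$
The cycle map to the stable homology of $\Perf$ is surjective. Its kernel is isomorphic to $K^*\otimes C^*$, where $K^*$ is the kernel of the cycle map $S^*\to\QQ[\lambda_1,\lambda_3,\dots]$.
\end{thm}

The same proof applies to any admissible collection of fans, in the sense of \cite[\S8]{ght}, that has finitely many classes of cones in each dimension. An example is the matroidal partial compactification.

These results leave two things open. We do not prove the analogue of Borel's third assertion, which is that $K^*=0$. Theorems \ref{thm:stable} and \ref{thm:perf} show that this is the only obstruction to identifying the stable Chow groups of all the spaces above with their stable (co)homology. We also do not prove that the Chow groups themselves are eventually independent of $g$.

\section{Method of proof}

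A cycle on $\cX^n_{g+1}(N)$ can be extended over the boundary by taking its closure. The main theorem comes from examining this extension over the degenerations of torus rank one. Such a degeneration is a $\PP^1$-bundle over a ppav $A$ of dimension $g$, with two sections glued by the translation by a point $z\in A$. The extended class has to be compatible with this gluing for all $z$. The part of this condition which is linear in $z$ is a first order differential equation for the restricted class. In Section \ref{sec:shift} we show that this equation forces the class to be killed by the symplectic Lie algebra, and hence to be a polynomial in the $P_{ij}$.

For the level structure, we show that $\rho$ is unchanged by two subgroups of $\Sp(2g+2,\QQ)$. One is the group $\SL(2,\QQ)$ acting on the elliptic factor, and here we use the Manin--Drinfeld theorem. The other is the Heisenberg group, which moves $z$ by torsion points. The two subgroups generate the whole group, and this gives Hecke invariance in Section \ref{sec:hecke}.

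In Sections \ref{sec:strata} and \ref{sec:perf} we treat $\Perf$ stratum by stratum, following \cite{ght}. In cohomology the contributions of the strata add up because the odd cohomology vanishes. For Chow groups we replace that argument by a specialization to a weighted normal cone.

Several ingredients come from earlier work. Grushevsky and Zakharov \cite{gz} used invariance under the gluing translation to constrain polynomials in divisor classes on the rank one boundary. Bae, Feusi, Iribar L\'opez and Molcho \cite{bfim} studied weights and tautological classes on this boundary and on its fiber powers. Ma \cite{ma} used products with modular curves and the Manin--Drinfeld theorem to compare the classes of cusps of Siegel modular varieties. The dictionary between Chow groups and symplectic representations, recalled in Section \ref{sec:review}, is due to O'Sullivan \cite{osullivan}, Ancona \cite{ancona} and Moonen \cite{moonen}.

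We use intersection theory on Deligne--Mumford stacks as in \cite{vistoli}. In particular, the Chow group of a quotient by a finite group is the group of invariants.

\section{Review of Chow groups of powers of an abelian scheme}\label{sec:review}

By Deninger and Murre \cite{dm}, every class $\gamma$ on an abelian scheme over a smooth quasi-projective base is uniquely a finite sum $\sum_{j\ge0}\gamma^{(j)}$ with $[m]^*\gamma^{(j)}=m^j\gamma^{(j)}$ for all integers $m$. We say that $\gamma^{(j)}$ has \emph{weight} $j$. Weights add under products. The classes of weight zero are the pullbacks from the base, and we identify them with classes on the base. If $\epsilon$ is a section killed by $m>0$, then $m^j\epsilon^*\gamma^{(j)}=0^*\gamma^{(j)}$, which vanishes for $j>0$. Hence
\begin{equation}\label{eq:torsion}
\epsilon^*\gamma=\gamma^{(0)}\qquad\text{for every torsion section }\epsilon.
\end{equation}

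Now let $X\to Z$ be a principally polarized abelian scheme of relative dimension $g$, with $Z$ smooth, connected and quasi-projective. Let $\Theta\in\CH^1(X)$ be the symmetric theta class which is trivial along the zero section. The class $P(x,y)=\Theta(x+y)-\Theta(x)-\Theta(y)$ is bilinear, and $P_{ij}=P(x_i,x_j)$ on the fiber power $X^n$. The zero section has class $\Theta^g/g!$, see \cite{dm} and \cite[Theorem 2.1]{gz}, and therefore $\Theta^{g+1}=0$.

Fix a fiber $A$, and write
$$
V=H^1(A,\QQ),\qquad G=\Sp(V),\qquad H_n=H^*(A^n,\QQ)=\textstyle\bigwedge(V\otimes\QQ^n).
$$
Let $R_n\subset\CH^*(X^n)$ be the $\QQ$-algebra generated by the $P_{ij}$. The next two statements are known, and we include short proofs.

\begin{lm}\label{lm:R}
Restriction to $A^n$ gives an isomorphism $R_n\to H_n^G$, and the $P_{ij}$ with $i\le j$ satisfy no relation of degree at most $g$. The rings $R_n$ are preserved by pushforward along projections, and by pullback along the homomorphisms $X^n\to X^m$ given by integer matrices. The class of the graph of such a homomorphism lies in $R_{n+m}$.
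\end{lm}

\begin{proof}
By invariant theory, $H_n^G$ is generated by the $P_{ij}$, and the ideal of relations is generated by the elements $(\sum m_im_jP_{ij})^{g+1}$ with $m\in\ZZ^n$; see \cite[Theorems 3.4 and 3.7]{thompson} and \cite[Remark 6.2]{ght}. These relations hold in the Chow ring, since they are pullbacks of $(2\Theta)^{g+1}$. This proves the first sentence.

The assertion on pullbacks follows from bilinearity, and a graph is a pullback of the zero section. Finally, let $\pi:X^{n+1}\to X^n$ forget a coordinate $x_0$. We have $\pi_*\exp(t\Theta(x_0))=t^g$. Translating $x_0$ by $\sum m_ix_i$ gives
$$
\pi_*\exp\Bigl(t\Theta(x_0)+t\sum m_iP_{0i}\Bigr)=t^g\exp\Bigl(-t\,\Theta\bigl(\textstyle\sum m_ix_i\bigr)\Bigr).
$$
Both sides are polynomials in $t$ and the $m_i$. Comparing coefficients shows that $\pi_*$ takes every monomial in $P_{00},\dots,P_{0n}$ into $R_n$. We conclude by the projection formula.
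\end{proof}

\begin{prop}\label{prop:F}
There is an exact $\QQ$-linear functor $F$ from finite-dimensional algebraic representations of $G$ to vector spaces, with $F(H_n)=\CH^*(X^n)$, which has the following properties.
\begin{enumerate}
\item[(i)] It takes pullback by an integer matrix, and multiplication by $P_{ij}$, to the same operations on Chow groups.
\item[(ii)] The subspace $F(H_n^G)\subset\CH^*(X^n)$ is the image of the product map $R_n\otimes\CH^*(Z)\to\CH^*(X^n)$, and this map is injective.
\end{enumerate}
\end{prop}

\begin{proof}
By Poincar\'e duality and Lemma \ref{lm:R} we have $\Hom_G(H_n,H_m)=R_{n+m}$. An element of $R_{n+m}$ acts on Chow groups as a correspondence over $Z$. By the lemma, these correspondences include the diagonals and are closed under composition. Composition commutes with restriction to a fiber, so we get a functor on the full subcategory with objects $H_n$, and it satisfies (i).

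Every representation is a direct summand of a sum of copies of the $H_n$, because $V^{\otimes n}\subset H_n$. Thus the functor extends to all representations. It is exact since they form a semisimple category. For (ii), a basis of $R_n$ writes $H_n^G$ as a direct sum of copies of $H_0=\QQ$, and $F(H_0)=\CH^*(Z)$.
\end{proof}

The projection onto a given weight in one of the variables is a polynomial in the pullback by multiplication by $2$ on that variable. Hence it is also covered by (i).

\section{Stabilization and the boundary of torus rank one}\label{sec:boundary}

For $N\ge3$ the space $\cX^n_g(N)$ is a smooth quasi-projective variety, a quotient of $\HH_g\times(\CC^g)^n$. Put
$$
\cC_g^n=\varinjlim_N\CH^*(\cX^n_g(N)).
$$
The transition maps are injective. For every $N\ge1$, the invariants of the principal congruence subgroup $\Gamma_g(N)$ are $\CH^*(\cX^n_g(N))$.

The group $\Sp(2g,\QQ)$ acts on $\HH_g\times(\CC^g)^n$, linearly on the fibers. Let $h$ be an element of this group, and let $M>0$ be an integer such that $Mh$ is integral. Then $h$, followed by multiplication by $M$ on the fibers, descends to a morphism $h_M:\cX^n_g(N')\to\cX^n_g(N)$ for $N'$ sufficiently divisible. Since $[M]^*$ is invertible, the formula $h^*=([M]^*)^{-1}h_M^*$ defines an action on $\cC^n_g$ by ring automorphisms, independent of $M$. The isogeny $h_M$ multiplies the polarization by $M^2$, so $h^*P_{ij}=P_{ij}$.

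\subsection{The stabilization map}
Let $N\ge3$, let $\overline Y$ be the smooth completion of the curve $Y=\cA_1(N)$, and let
$$
\mu:\cX^n_g(N)\times Y\to\cX^n_{g+1}(N),\qquad (p,E)\mapsto\iota_E(p).
$$
Given $\alpha\in\CH^*(\cX^n_{g+1}(N))$, extend $\mu^*\alpha$ to $\cX^n_g(N)\times\overline Y$. We define $\rho(\alpha)$ to be the restriction of this extension to the fiber over a cusp.

Two extensions differ by classes supported on fibers, and these restrict to zero. The restriction over a point depends only on the class of that point in $\CH_0(\overline Y)$. By the Manin--Drinfeld theorem \cite{drinfeld}, the difference of two cusps is torsion. Thus $\rho(\alpha)$ depends neither on the extension nor on the cusp.

The map $\rho$ is a ring homomorphism. It takes $P_{ij}$ to $P_{ij}$ and commutes with $[M]^*$ and with change of level, so it defines a map $\cC^n_{g+1}\to\cC^n_g$. For $N=3$ we have $\overline Y\cong\PP^1$, so that $\rho=\iota_E^*$ for every $E$. The same then holds at level one.

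\subsection{The boundary chart}
Fix $N\ge3$ and put $X=\cX_g(N)$. Write a period matrix in $\HH_{g+1}$, and $n$ points of $\CC^{g+1}$, as
$$
\begin{pmatrix}\tau&z\\{}^tz&w\end{pmatrix},\qquad (x_i,y_i)\in\CC^g\times\CC\quad(1\le i\le n).
$$
The image of $\mu$ is given by $z=0$ and $y_i=0$. Let $U$ be the unipotent radical of the stabilizer of the cusp $\operatorname{Im}w=\infty$. The elements of $U(\QQ)$ fix $\tau$ and the $x_i$, and act by
\begin{equation}\label{eq:heis}
z\mapsto z+\tau a+b,\quad w\mapsto w+2a\cdot z+a\cdot\tau a+\kappa,\quad y_i\mapsto y_i+a\cdot x_i,
\end{equation}
where $a,b\in\QQ^g$ and $\kappa\in\QQ$. Writing $\mathbf e(s)=\exp(2\pi\sqrt{-1}s)$, we set
$$
x_0=z/N,\qquad q=\mathbf e(w/N),\qquad t_i=\mathbf e(y_i).
$$

Let $w$ range over $\CC$. Divide by the stabilizer of the cusp in $\Gamma_{g+1}(N)$, and by the translations of the $n$ points by all the standard periods except $(z,w)$. The quotient is a $(\CC^*)^{n+1}$-torsor $\cT$, with fiber coordinates $q,t_1,\dots,t_n$, over
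$$
B=X^{n+1}\ni(x_0,x_1,\dots,x_n).
$$
For $a\in\ZZ^g$, replacing $x_0$ by $x_0+\tau a$ multiplies $q$ by $\mathbf e(N(2a\cdot x_0+a\cdot\tau a))$ and $t_i$ by $\mathbf e(Na\cdot x_i)$. Replacing $x_i$ by $x_i+\tau a$ multiplies $t_i$ by $\mathbf e(Na\cdot x_0)$. These are the factors of automorphy of $-NP_{00}$ and $-NP_{0i}$. Along $x_0=0$ the fiber coordinates are invariant, so \emph{$\cT$ is trivial over $x_0=0$}.

We identify the character $\chi^\ell=q^{\ell_0}\prod t_j^{\ell_j}$ with the affine function $\ell(u)=\ell_0+\sum\ell_ju_j$ on $\RR^n$. By the above and the seesaw principle, $\chi^\ell$ is a trivializing section of the pullback to $\cT$ of a line bundle on $B$ with class
\begin{equation}\label{eq:c}
c(\ell)=-N\Bigl(\ell_0P_{00}+\sum_{j=1}^n\ell_jP_{0j}\Bigr).
\end{equation}
The remaining periods give an action of $\ZZ^n$ on $\cT$. Its $i$th generator sends $(x_i,t_i)$ to $(x_i+Nx_0,q^Nt_i)$. It covers the \emph{shift}
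$$
s_i:B\to B,\qquad x_i\mapsto x_i+Nx_0,
$$
and it acts on $\RR^n$ as the translation by $Ne_i$, where $e_1,\dots,e_n$ is the standard basis.

Choose a smooth projective toroidal compactification $\overline\cX$ of $\cX^n_{g+1}(N)$; see \cite[VI.1]{fc} and \cite{pink}. At our cusp it is defined by a fan of basic cones, which are the cones over the simplices of an $N\ZZ^n$-periodic rational triangulation of $\RR^n$. After a refinement we may assume that the origin is a vertex. The part of $\overline\cX$ over the cusp is the quotient by $\ZZ^n$ of the locus $q=0$ in the toric bundle associated with $\cT$ and this fan.

Thus every simplex $\eta$ gives a smooth proper toric bundle $Y_\eta\to B$ of relative dimension $n-\dim\eta$, together with a morphism $Y_\eta\to\overline\cX$. These morphisms are compatible with the inclusions among the $Y_\eta$ and with the action of $\ZZ^n$.

\subsection{Restricting a class to the boundary}
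Let $\alpha\in\CH^k(\cX^n_{g+1}(N))$, and choose an extension $\overline\alpha\in\CH^k(\overline\cX)$. For an $n$-simplex $\Delta$ we have $Y_\Delta=B$, and we denote the pullback of $\overline\alpha$ by
$$
\alpha_\Delta\in\CH^k(B).
$$
For a \emph{wall} $\omega$, that is, a simplex of dimension $n-1$, the map $Y_\omega\to B$ is a $\PP^1$-bundle. Pulling $\overline\alpha$ back to $Y_\omega$ and pushing forward gives a class
$$
\gamma_\omega\in\CH^{k-1}(B).
$$
If $\omega$ separates $\Delta$ from $\Delta'$, we let $\ell_{\Delta\Delta'}$ be the primitive integral affine function which vanishes on $\omega$ and is positive inside $\Delta'$.

From now on, weights on $B$ are taken with respect to the variable $x_0$, that is, for the abelian scheme $B\to X^n$.

\begin{lm}\label{lm:boundary}
\begin{enumerate}
\item[(i)] We have $\alpha_\Delta=s_i^*\alpha_{\Delta+Ne_i}$ and $\gamma_\omega=s_i^*\gamma_{\omega+Ne_i}$.
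\item[(ii)] If $\omega$ separates $\Delta$ from $\Delta'$, then $\alpha_{\Delta'}-\alpha_\Delta=c(\ell_{\Delta\Delta'})\,\gamma_\omega$.
\item[(iii)] For every $\Delta$ and every $h\in U(\QQ)$ we have $\rho(h^*\alpha)=\alpha_\Delta^{(0)}$. In particular $\rho(\alpha)=\alpha_\Delta^{(0)}$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (i) is the compatibility with the action of $\ZZ^n$.

For (ii), put $\ell=\ell_{\Delta\Delta'}$. Since the cones are basic, the divisor of $\chi^\ell$ on $Y_\omega$ is the difference of sections $Y_{\Delta'}-Y_\Delta$. The class of this divisor is the pullback of $c(\ell)$. Multiplying by $\overline\alpha$ and pushing forward to $B$ gives (ii).

For (iii), note that $c(\ell)$ has no component of weight zero. By (ii), the class $\alpha_\Delta^{(0)}$ is therefore independent of $\Delta$, and we may assume that the origin is a vertex of $\Delta$. Let $Y_0^\circ\subset Y_0$ be the open torus bundle in the component corresponding to the origin. The chart of $Y_0$ defined by $\Delta$ contains $Y_0^\circ$, and it is a vector bundle over $B$ with zero section $Y_\Delta$. By homotopy invariance, the restriction of $\overline\alpha$ to $Y_0^\circ$ is the pullback of $\alpha_\Delta$.

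Let $h$ be given by \eqref{eq:heis}, and consider $h_M\circ\mu$ at a sufficiently divisible level $N'$. It sends $(\tau,x_1,\dots,x_n;w)$ to the point of $\cT$ lying over
$$
\bigl((\tau a+b)/N,\,Mx_1,\dots,Mx_n\bigr)\in B
$$
with fiber coordinates
$$
q=\mathbf e(w/N)\,\mathbf e\bigl((a\cdot\tau a+\kappa)/N\bigr),\qquad t_i=\mathbf e(Ma\cdot x_i).
$$
As a map to $\overline\cX$, it thus extends holomorphically, and hence algebraically, over the cusp $\mathbf e(w/N')=0$. The fiber over the cusp is mapped to $Y_0^\circ$. We may use the pullback of $\overline\alpha$ to compute $\rho(h_M^*\alpha)$. Since $(\tau a+b)/N$ is a torsion section, \eqref{eq:torsion} gives $\rho(h_M^*\alpha)=[M]^*\alpha_\Delta^{(0)}$, as required.
\end{proof}

\section{The shift relations and the vanishing for non-trivial coefficients}\label{sec:shift}

We keep the notation of the previous section. For $\beta\in\CH^*(X^n)$, let $D_i\beta\in\CH^*(B)$ be the component of weight one of the pullback of $\beta$ under
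$$
(x_0,x_1,\dots,x_n)\mapsto(x_1,\dots,x_i+x_0,\dots,x_n).
$$
It is the derivative of $\beta$ with respect to $x_i$ in the direction $x_0$. The same definition gives a map $D_i:H_n\to H_{n+1}$.

For $v\in V$, write $v_i$ for its pullback from the $i$th factor. In cohomology, $D_i$ is the derivation which sends $v_i$ to $v_0$ and kills $v_j$ for $j\ne i$. The shift $s_i^*$ is the algebra automorphism which sends $v_i$ to $v_i+Nv_0$ and fixes the other $v_j$. Hence
\begin{equation}\label{eq:taylor}
(s_i^*\gamma)^{(0)}=\gamma^{(0)},\qquad (s_i^*\gamma)^{(1)}=\gamma^{(1)}+N\,D_i\gamma^{(0)}
\end{equation}
for $\gamma\in H_{n+1}$. By Proposition \ref{prop:F}(i), the same identities hold for $\gamma\in\CH^*(B)$.

\begin{prop}\label{prop:equation}
There are classes $b_{ij}\in\CH^{k-1}(X^n)$, with $b_{ij}=b_{ji}$, such that
$$
D_i\,\rho(\alpha)=\sum_{j=1}^nP_{0j}\,b_{ij}\qquad(1\le i\le n).
$$
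\end{prop}

\begin{proof}
We first construct affine functions $\varphi_\Delta:\QQ^n\to\CH^{k-1}(X^n)$ such that
\begin{equation}\label{eq:phi}
\varphi_{\Delta'}-\varphi_\Delta=\ell_{\Delta\Delta'}\,\gamma_\omega^{(0)}
\end{equation}
whenever $\omega$ separates $\Delta$ from $\Delta'$.

Let $p$ be a vertex of the triangulation. Since $\cT$ is trivial over $x_0=0$, the restriction of $Y_p$ to this locus is a product $X^n\times Q_p$, where $Q_p$ is a smooth projective toric variety. The Chow ring of the product is $\CH^*(X^n)\otimes\CH^*(Q_p)$. Consider the component of $\overline\alpha$ in $\CH^{k-1}(X^n)\otimes\CH^1(Q_p)$. For a wall $\omega$ containing $p$, the degree of this component on the corresponding invariant curve of $Q_p$ is $\gamma_\omega^{(0)}$.

A divisor class on $Q_p$ is represented by a piecewise linear function on its fan. The jump of this function across a wall is the primitive equation of the wall, multiplied by the degree of the class on the corresponding curve. Thus \eqref{eq:phi} can be solved on the simplices containing $p$. It follows that the right hand sides of \eqref{eq:phi} sum to zero around every simplex of codimension two. As $\RR^n$ is simply connected, \eqref{eq:phi} has a global solution. The $\varphi_\Delta$ agree on common faces, and so define a piecewise affine function $\varphi$.

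By Lemma \ref{lm:boundary}(i) and \eqref{eq:taylor}, the classes $\gamma_\omega^{(0)}$ are $N\ZZ^n$-periodic. Therefore the function
$$
(\delta_i\varphi)(u)=\varphi(u+Ne_i)-\varphi(u)
$$
has no jumps across walls, and is affine. Define
$$
b_{ij}=\frac{\partial}{\partial u_j}\,\delta_i\varphi=\frac1N\,\delta_j\delta_i\varphi .
$$
The operators $\delta_i$ commute, so $b_{ij}=b_{ji}$.

We now take components of weight one in Lemma \ref{lm:boundary}(ii). The class $P_{00}$ has weight two, and $P_{0j}$ has weight one for $j\ge1$. Hence \eqref{eq:c} and \eqref{eq:phi} give
$$
\alpha^{(1)}_{\Delta'}-\alpha^{(1)}_\Delta=-N\sum_jP_{0j}\,\frac{\partial}{\partial u_j}(\varphi_{\Delta'}-\varphi_\Delta).
$$
Summing along a chain of adjacent simplices from $\Delta$ to $\Delta+Ne_i$, we obtain
$$
\alpha^{(1)}_{\Delta+Ne_i}-\alpha^{(1)}_\Delta=-N\sum_jP_{0j}\,b_{ij}.
$$
On the other hand, parts (i) and (iii) of Lemma \ref{lm:boundary} and \eqref{eq:taylor} give
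$$
\alpha^{(1)}_\Delta=\alpha^{(1)}_{\Delta+Ne_i}+N\,D_i\,\rho(\alpha).
$$
The last two identities prove the proposition.
\end{proof}

It remains to solve this equation, which we first do in cohomology.

\begin{lm}\label{lm:linear}
Let $\beta\in H_n$ and $b_{ij}=b_{ji}\in H_n$ satisfy $D_i\beta=\sum_jP_{0j}b_{ij}$ for $1\le i\le n$. Then $\beta\in H_n^G$.
\end{lm}

\begin{proof}
For $\xi\in V^\vee$, let $\partial_{\xi,i}$ be the contraction with $\xi$ in the $i$th factor. The Poincar\'e class is the invariant symplectic tensor in $V\otimes V$. Thus $\partial_{\xi,0}P_{0j}=v_j$ for all $j\ge1$, where $v\in V$ corresponds to $\xi$ under the symplectic form. Applying $\partial_{\xi,0}$ to the hypothesis gives $\partial_{\xi,i}\beta=\sum_jv_j\wedge b_{ij}$. By the symmetry of $b_{ij}$,
$$
\sum_iv_i\wedge\partial_{\xi,i}\beta=\sum_{i,j}v_i\wedge v_j\wedge b_{ij}=0 .
$$
The left hand side is the action on $\beta$ of the infinitesimal transvection $v'\mapsto\xi(v')v$ of $V$. Such endomorphisms span the Lie algebra of $G$, so $\beta$ is invariant.
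\end{proof}

\begin{prop}\label{prop:vanishing}
The class $\rho(\alpha)$ lies in $R_n\otimes\CH^*(\cA_g(N))$.
\end{prop}

\begin{proof}
Consider the map of representations
$$
\Psi:H_n\oplus(\Sym^2\QQ^n\otimes H_n)\to H_{n+1}^{\oplus n},\qquad(\beta,b)\mapsto\Bigl(D_i\beta-\sum_jP_{0j}b_{ij}\Bigr)_i .
$$
By Proposition \ref{prop:equation}, the class $\rho(\alpha)$ is the first component of an element of $\ker F(\Psi)=F(\ker\Psi)$. By Lemma \ref{lm:linear}, the first projection $\ker\Psi\to H_n$ factors through $H_n^G$. Hence $\rho(\alpha)\in F(H_n^G)$, and we apply Proposition \ref{prop:F}(ii).
\end{proof}

\section{Hecke invariance and the stable Chow ring of $\cX^n_g(N)$}\label{sec:hecke}

\begin{prop}\label{prop:hecke}
The image of $\rho:\cC^n_{g+1}\to\cC^n_g$ is fixed pointwise by $\Sp(2g,\QQ)$.
\end{prop}

\begin{proof}
The elements $h\in\Sp(2g+2,\QQ)$ with $\rho\circ h^*=\rho$ form a subgroup $L$. It contains $U(\QQ)$ by Lemma \ref{lm:boundary}(iii).

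It also contains the group $\SL(2,\QQ)$ acting on the elliptic factor. Indeed, for $h$ in this group we have $h_M\circ\mu=\mu\circ([M]\times h)$. The map $h:\cA_1(N')\to\cA_1(N)$ extends to the complete curves and takes cusps to cusps, and $\rho$ can be computed at any cusp.

Let $e,f$ be a symplectic basis of the plane in $\QQ^{2g+2}$ on which $\SL(2,\QQ)$ acts, with $e$ fixed by $U$. The group $U(\QQ)$ is transitive on the lines which are not orthogonal to $e$. A line not orthogonal to $f$ is moved to one of these by $\SL(2,\QQ)$. A non-zero vector $v$ orthogonal to both $e$ and $f$ is moved to $v+e$ by an element of $U(\QQ)$. Thus $L$ is transitive on lines.

The group $L$ contains all transvections in the direction $e$, because they lie in $U(\QQ)$. It therefore contains all symplectic transvections, and so $L=\Sp(2g+2,\QQ)$. For $h\in\Sp(2g,\QQ)$, the definition of $\rho$ now gives
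$$
h^*\rho(\alpha)=\rho\bigl((h\times1)^*\alpha\bigr)=\rho(\alpha).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may replace $N$ by a multiple, and so assume $N\ge3$. Let $r_1,\dots,r_m$ be a basis of $R_n$. By Proposition \ref{prop:vanishing} we have $\rho(\alpha)=\sum r_\nu a_\nu$ with $a_\nu\in\CH^*(\cA_g(N))$. By Proposition \ref{prop:F}(ii), this expression is unique at every level. The group $\Sp(2g,\QQ)$ fixes $\rho(\alpha)$ and the $r_\nu$, so it fixes each $a_\nu$. In particular $a_\nu$ is fixed by $\Sp(2g,\ZZ)$, and thus descends to $\cA_g$.
\end{proof}

To pass to the limit we use the following terminology. We consider inverse systems $(M_g)$ of vector spaces, defined for $g$ large. Such a system is \emph{negligible} if there is an $m$ such that $M_{g+m}\to M_g$ is zero for all large $g$. Negligible systems form a Serre subcategory. We call a morphism an \emph{equivalence} if its kernel and cokernel are negligible.

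Both $\varprojlim$ and $\varprojlim^1$ vanish on negligible systems. Hence $\varprojlim$ takes equivalences to isomorphisms, and defines an additive functor on the quotient category.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Consider the ring homomorphisms
\begin{equation}\label{eq:equiv}
\CH^*(\cA_g)\otimes\QQ[P_{ij}:i\le j]\longrightarrow\CH^*(\cX^n_g(N)),
\end{equation}
where on the left the $P_{ij}$ are indeterminates. They commute with $\rho$. In degree $k$ they are injective for $g\ge k$, by Lemma \ref{lm:R} and Proposition \ref{prop:F}(ii), applied on a level cover if $N\le2$. By Theorem \ref{thm:main}, the transition maps between the cokernels are zero. Thus \eqref{eq:equiv} is an equivalence in each degree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fiber}]
A class of positive codimension on $\cA_g$ restricts to zero on a fiber. Hence (i) follows from Theorem \ref{thm:main} and Lemma \ref{lm:R}.

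For (ii), observe that the proof of Theorem \ref{thm:main} is unchanged if every space is multiplied by the fixed smooth variety $W$. Apply it to the class $\alpha$ of the graph of the inclusion, in $W\times\cX^n_{g+1}(N)$. The restriction of $\rho(\alpha)$ to $W\times\{p\}$ is $[p_\infty]$. The $P_{ij}$ vanish on $W\times\{p\}$, so this restriction is the value at $A$ of a Hecke invariant class on $W\times\cA_g$.
\end{proof}

\section{Stable Chow groups of strata}\label{sec:strata}

We now work at level one and regard $\Perf$ as a stack. We recall its local structure from \cite[IV.5]{fc} and \cite[\S7]{ght}.

Let $\sigma$ be a cone of rank $r<g$. Let $T$ be the torus $\Sym^2(\ZZ^r)\otimes\CC^*$, with character lattice $M$. Let $U_\sigma$ be the affine toric variety of $\sigma$, and let $O_\sigma$ be its closed orbit. There is a $T$-torsor $\cT_g\to\cX^r_{g-r}$, whose fiber coordinates are the exponentials of the entries of the degenerating $r\times r$ block of the period matrix. As in Section \ref{sec:boundary}, the entry in position $(i,j)$ gives a line bundle of class $-P_{ij}$. The Chern classes of $\cT_g$ therefore identify $\Lambda=\Sym(M\otimes\QQ)$ with the polynomial ring $\QQ[P_{ij}]$ of \eqref{eq:equiv}, for $n=r$. Put
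$$
V_g(\sigma)=[(\cT_g\times^TU_\sigma)/G(\sigma)],\qquad\beta_g(\sigma)=[(\cT_g\times^TO_\sigma)/G(\sigma)].
$$
Then $\beta_g(\sigma)$ is a stratum of $\Perf$ of codimension $\dim\sigma$. The formal completions of $\Perf$ and of $V_g(\sigma)$ along this stratum are isomorphic.

In these charts, the extension of $\iota_E$ is the base change of
$$
\iota_E:\cX^r_{g-r}\to\cX^r_{g+1-r}.
$$
Thus $\Perf[g+1]$ is locally the product of $\Perf$ and a smooth germ, compatibly with the toric charts; see also \cite[\S1]{ght2}. This defines the Gysin maps on $\Perf$, on $V_g(\sigma)$ and on unions of strata, and shows that they are compatible with the localization sequences. All inverse systems below are formed with these maps. We write $\CH_T$ for equivariant Chow groups, graded by codimension.

\begin{prop}\label{prop:strata}
In each degree there are equivalences
\begin{align*}
\CH^*(\cA_{g-r})\otimes\Lambda_\sigma^{G(\sigma)}&\longrightarrow\CH^*(\beta_g(\sigma)),\\
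\CH^*(\cA_{g-r})\otimes\CH^*_T(U_\sigma)^{G(\sigma)}&\longrightarrow\CH^*(V_g(\sigma)).
\end{align*}
Modulo negligible systems, the pushforward from $\beta_g(\sigma)$ to $V_g(\sigma)$ is split injective.
\end{prop}

\begin{proof}
Let $Q$ be $U_\sigma$ or $O_\sigma$. We claim that the natural map
\begin{equation}\label{eq:kunneth}
\CH^*(\cX^r_{g-r})\otimes_\Lambda\CH^*_T(Q)\longrightarrow\CH^*(\cT_g\times^TQ)
\end{equation}
is an isomorphism. This can be checked on a level cover. The K\"unneth formula holds for the product of a toric variety with any variety \cite[Theorem 2]{fmss}. Applied to the finite-dimensional approximations of the Borel construction, it gives
$$
\CH^*_{T\times T}(\cT_g\times Q)=\CH^*_T(\cT_g)\otimes\CH^*_T(Q).
$$
Restricting to the diagonal torus amounts to dividing by the classes of the characters which vanish on it, as in \cite[\S2.3]{brion}. This gives \eqref{eq:kunneth}.

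The map \eqref{eq:kunneth} sends $\gamma\otimes[Q']$ to $\gamma\cap[\cT_g\times^TQ']$ for an orbit closure $Q'$. It therefore commutes with $G(\sigma)$ and with the Gysin maps.

Now \eqref{eq:equiv} is a map of systems of graded $\Lambda$-modules, and an equivalence in each degree. The $\Lambda$-module $\CH^*_T(Q)$ is generated by the orbit closures, so it has a finite graded presentation. Tensoring with it thus preserves the property of being an equivalence in each degree. Taking $G(\sigma)$-invariants gives the two equivalences, since
$$
\CH^*_T(O_\sigma)=\Sym\bigl((M\otimes\QQ)/\sigma^\perp\bigr)=\Lambda_\sigma.
$$

Under these equivalences, the pushforward is induced by the map
$$
\CH^*_T(O_\sigma)\to\CH_T^{*+\dim\sigma}(U_\sigma),
$$
which does not depend on $g$. The equivariant Borel--Moore homology of an orbit lies in even degrees and equals its equivariant Chow group. Hence the long exact sequences for the stratification of $U_\sigma$ by orbits break into short exact sequences. Our map is therefore injective in homology, and so on Chow groups. Any graded linear left inverse on the $G(\sigma)$-invariants gives the splitting.
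\end{proof}

\section{Stable Chow groups of $\Perf$}\label{sec:perf}

Let $W_g^j\subset\Perf$ be the open union of the strata of codimension at most $j$. The strata of codimension exactly $j$ are closed in $W^j_g$. By \cite[Proposition 7.1]{ght}, they are indexed by a finite set of cones which is independent of $g$ for $g\ge j$.

\begin{lm}\label{lm:sp}
Let $\sigma$ be a cone of dimension $j$. There are homomorphisms
$$
\operatorname{sp}_\sigma:\CH^k(W_g^j)\to\CH^k(V_g(\sigma))
$$
which commute with the Gysin maps. They send a cycle supported on $\beta_g(\sigma)$ to the same cycle on $V_g(\sigma)$, and they annihilate the cycles supported on the other strata of codimension $j$.
\end{lm}

\begin{proof}
Let $b$ be the sum of the primitive generators of the rays of $\sigma$. It is fixed by $G(\sigma)$ and lies in the relative interior of $\sigma$. Pairing characters with $b$ defines a non-negative grading on the coordinate ring of $U_\sigma$, whose part of degree zero is the coordinate ring of $O_\sigma$.

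For $m\in\ZZ$, let $I_m$ be the ideal sheaf on $V_g(\sigma)$ spanned by the characters of degree at least $m$. Then $I_1$ is the ideal of $\beta_g(\sigma)$, and $I_1^m\subset I_m$ for $m\ge1$. The isomorphism of formal completions therefore carries the $I_m$ to coherent ideal sheaves on $W^j_g$. We form the relative spectrum
$$
\mathcal D_g=\Spec_{W^j_g}\bigoplus_{m\in\ZZ}I_m\,t^{-m}.
$$
This algebra is finitely generated, as one checks on the completion using Gordan's lemma. The function $t$ defines a flat map $\mathcal D_g\to\mathbb A^1$. Over $t\ne0$ the space $\mathcal D_g$ is $W^j_g\times\CC^*$, and its fiber at $t=0$ is $\Spec\bigoplus_mI_m/I_{m+1}=V_g(\sigma)$.

We define $\operatorname{sp}_\sigma$ as in \cite[\S5.2]{fulton}: a cycle $Z$ is sent to the intersection of the closure of $Z\times\CC^*$ with the divisor $t=0$. If $Z\subset\beta_g(\sigma)$, the closure is $Z\times\mathbb A^1$. If $Z$ is disjoint from $\beta_g(\sigma)$, the closure does not meet $t=0$.

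Finally, in the local product decomposition of $W^j_{g+1}$, the ideals $I_m$ are pulled back from $W^j_g$. Hence $\mathcal D_g$ is the base change of $\mathcal D_{g+1}$. The resulting Gysin map restricts to the given ones over $t\ne0$ and over $t=0$. It commutes with intersection with the divisor $t=0$ by \cite[Theorem 6.4]{fulton}, and thus with $\operatorname{sp}_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perf}]
Fix $k$. We have $W^0_g=\cA_g$ and $\CH^k(\Perf)=\CH^k(W^k_g)$. For $1\le j\le k$, localization gives an exact sequence of inverse systems
$$
\bigoplus_{\dim\sigma=j}\CH^{k-j}(\beta_g(\sigma))\to\CH^k(W^j_g)\to\CH^k(W^{j-1}_g)\to0 .
$$
By Lemma \ref{lm:sp}, the composite of the first map with $\bigoplus_\sigma\operatorname{sp}_\sigma$ is the direct sum of the pushforwards from $\beta_g(\sigma)$ to $V_g(\sigma)$. By Proposition \ref{prop:strata}, this composite is split injective modulo negligible systems. In the quotient category the localization sequence is therefore a split short exact sequence. Taking limits, we obtain exact sequences
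\begin{equation}\label{eq:ses}
0\to\bigoplus_{\dim\sigma=j}\bigl(S^*\otimes\Lambda_\sigma^{G(\sigma)}\bigr)^{k-j}\to\CH^k_{\st}(W^j)\to\CH^k_{\st}(W^{j-1})\to0 .
\end{equation}
Induction on $j$ proves the first assertion.

By \cite[Theorem 8.1 and Remark 8.2]{ght}, the stable cohomology of $\beta_g(\sigma)$ is $\QQ[\lambda_1,\lambda_3,\dots]\otimes\Lambda_\sigma^{G(\sigma)}$, and it vanishes in odd degree. So the stable Borel--Moore homology groups of the $W^j_g$ in real codimension $2k$ form short exact sequences like \eqref{eq:ses}, with $\QQ[\lambda_1,\lambda_3,\dots]$ in place of $S^*$.

The cycle map takes \eqref{eq:ses} to these sequences. On the left hand terms it is induced by $S^*\to\QQ[\lambda_1,\lambda_3,\dots]$. This map is surjective, since the $\lambda$-classes are compatible with $\rho$. The remaining assertions follow from the snake lemma and induction on $j$.
\end{proof}

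By the main theorem, every component of an element of $S^*$ is Hecke invariant. A positive answer to the following question would thus give $K^*=0$, and so identify the stable Chow groups in Theorems \ref{thm:stable} and \ref{thm:perf} with the stable (co)homology.

\begin{qu}
Is every Hecke invariant class in $\CH^*(\cA_g)$ a polynomial in the $\lambda$-classes?
\end{qu}

\end{document}
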